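\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
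\newcommand{\id}{\mathrm{id}}

\title[Convergent normal forms over valued fields]{Convergent normal forms of integrable systems\\ over valued fields of characteristic 0}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that integrable analytic vector fields and Hamiltonians admit convergent normalizations over every complete valued field of characteristic 0, with no restriction on resonances or small divisors. This extends the theorems of Vey, Ito and Zung to non-archimedean fields. In particular, $p$-adic integrable systems are symplectically linearizable at non-degenerate critical points of any rank, which answers a question of Crespo and Pelayo. The proof is the same for all fields, and it weakens the usual integrability hypotheses also over $\R$ and $\C$.
\end{abstract}

\maketitle

\section{Introduction}

A vector field vanishing at the origin is in \emph{Poincar\'e--Dulac normal form} if it commutes with the semisimple part $S$ of its linear part. A Hamiltonian $H$, written in coordinates where the symplectic form is constant, is in \emph{Birkhoff normal form} if $S(H)=0$, where $S$ is taken from its Hamiltonian vector field. Both forms can always be reached by a formal change of coordinates. This change may diverge, because of small divisors or because of resonances, and a basic problem is to find conditions that make it converge.

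Over $\R$ and $\C$, integrability is such a condition. R\"ussmann \cite{Ru} and Vey \cite{Ve} proved this under non-degeneracy assumptions on the first integrals, and Eliasson \cite{El} developed the smooth counterpart. Ito \cite{It89} removed those assumptions for non-resonant Hamiltonians. Simple resonances were treated in \cite{It92,KKN}, and a class of superintegrable systems in \cite{It09}. Arbitrary resonances were settled by Zung, for vector fields \cite{Zu02}, for Hamiltonians \cite{Zu05}, and with meromorphic data \cite{Zu18}. He showed that a normalization amounts to a local torus action, and he constructed this action from closed curves in the complex level sets of the first integrals. A different criterion, which involves a Diophantine condition, is due to Stolovitch \cite{St}.

Small divisors also occur over non-archimedean fields, as Herman and Yoccoz showed \cite{HY}, but there are no closed curves to integrate over. The study of $p$-adic integrable systems was proposed by Pelayo, Voevodsky and Warren \cite{PVW}. Crespo and Pelayo developed the linear theory of their critical points \cite{CP1} and proved a $p$-adic Darboux theorem \cite{CP2}. They asked for a $p$-adic version of the Eliasson--Vey theorem, which would identify a system near a non-degenerate critical point with its quadratic model. The question is recorded as open in \cite[\S6]{Te}. We answer it, as a consequence of a convergence theorem that allows degenerate points and arbitrary eigenvalues.

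\begin{theorem}[Theorems \ref{thm:PD}, \ref{thm:Birkhoff} and \ref{thm:Vey}]\label{thm:A}
Let $K$ be a field of characteristic 0 which is complete for a non-trivial absolute value. The following statements hold for germs at the origin of $K^n$.
\begin{enumerate}
\item[\textbf{(1)}] Let $X$ be an analytic vector field with $X(0)=0$. Suppose that $X$ commutes with meromorphic vector fields $X_1,\dots,X_q$, which commute with each other and satisfy $X_1\wedge\dots\wedge X_q\neq0$. Suppose that $X,X_1,\dots,X_q$ have common formal meromorphic first integrals $F_1,\dots,F_{n-q}$ with $dF_1\wedge\dots\wedge dF_{n-q}\ne0$. Then an analytic change of coordinates puts $X$ in Poincar\'e--Dulac normal form.\vspace{0.5ex}

\item[\textbf{(2)}] Let $\omega$ be an analytic symplectic form and $H$ an analytic function with $dH(0)=0$. Suppose that $H$ has meromorphic first integrals $F_i$ such that $\bigcap_i\ker dF_i$ is generically isotropic. Then there are analytic Darboux coordinates in which $H$ is in Birkhoff normal form. This applies to every Liouville integrable Hamiltonian.\vspace{0.5ex}

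\item[\textbf{(3)}] Let $n=2m$, and let $F=(F_1,\dots,F_m)$ be an analytic integrable system with a non-degenerate critical point of rank $r$ and quadratic model $g_1,\dots,g_{m-r}$. Then there are analytic Darboux coordinates $(u,v,z)\in K^r\times K^r\times K^{2(m-r)}$ and an analytic local isomorphism $G$ of $K^m$ such that
\[F=G\big(v_1,\dots,v_r,g_1(z),\dots,g_{m-r}(z)\big).\]
\end{enumerate}
All these changes of coordinates are defined over $K$.
\end{theorem}

For $K=\R$ or $\C$, part (3) is Vey's theorem and its version with parameters. For these fields, part (1) with convergent first integrals and the Liouville case of part (2) are due to Zung. Our main contribution is the non-archimedean case. In addition, for all fields, the integrals in (1) may diverge and those in (2) need not be in involution.

We follow Zung in reducing normalization to the convergence of finitely many formal circle actions, that is, formal diagonalizable vector fields with integer eigenvalues. Integrability makes each of them tangent to a meromorphic distribution, and parallel for a torsion-free connection along that distribution (Definition \ref{def:parallel}). This property alone forces convergence.

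\begin{theorem}[Theorem \ref{thm:circle}]\label{thm:B}
A formal circle action which is parallel along a meromorphic distribution is convergent and analytically linearizable.
\end{theorem}

The proof is a Newton iteration. Suppose the action $\xi$ agrees with its linear part $A$ below order $N$. The failure of $A$ to be parallel is convergent and has order about $N$. An exact identity expresses $[A,\xi]$ bilinearly in this failure and in $\xi$. Replacing $\xi$ by $A$ on the right side therefore computes $\xi$ up to order about $2N$ from convergent data. The only divisions are by integers and by one fixed denominator. Combining rapid iteration with division by a Jacobian goes back to R\"ussmann and Ito. Here it is applied to a single circle action rather than to the Hamiltonian, so the number of resonances plays no role.

In \S2 we fix conventions and recall the formal theory. In \S3 we prove Theorem \ref{thm:B}, and in \S4 we deduce Theorem \ref{thm:A}. In \S5 we give examples concerning the hypotheses and state two questions.

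\section{Preliminaries on Normal Forms, Setup and Conventions}

\subsection{Power Series and Norms}
We fix $K$ as in Theorem \ref{thm:A}. Examples are $\R$, $\C$, finite extensions of $\Q_p$, $\C_p$, and $k((t))$ with $k$ of characteristic 0. Let $\hO=K[[x_1,\dots,x_n]]$, with maximal ideal $\m$. For $f=\sum f_\alpha x^\alpha$ and $s>0$ put
\[\|f\|_s=\sum_\alpha|f_\alpha|s^{|\alpha|},\qquad f_{<M}=\sum_{|\alpha|<M}f_\alpha x^\alpha .\]
The series $f$ is \emph{convergent}, or \emph{analytic}, if $\|f\|_s<\infty$ for some $s$. These series form a ring $\cO$. Elements of the fraction fields $\cM$ of $\cO$ and $\hM$ of $\hO$ are called \emph{meromorphic} and \emph{formal meromorphic}.

The $\m$-adic order extends to a valuation $\ord$ on $\hM$, and a partial derivative lowers it by at most one. For a vector field, form or matrix, the order is the minimum of the orders of the entries, and the norm is the sum of their norms. We use the following facts.
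\begin{enumerate}
\item[(N1)] $\|fg\|_s\le\|f\|_s\|g\|_s$. If $\varphi(0)=0$ and $\|\varphi_i\|_{s'}\le s$ for all $i$, then $\|f\circ\varphi\|_{s'}\le\|f\|_s$.
\item[(N2)] If $\ord f\ge N$, then $s^{-N}\|f\|_s$ is non-decreasing in $s$.
\item[(N3)] $\sum_i\|(\partial_if)_{<M}\|_s\le (M/s)\|f\|_s$.
\item[(N4)] There is $\kappa\geq0$ such that $|1/k|\le k^\kappa$ for all integers $k\ge1$.
\end{enumerate}
The first three follow from the definitions, and the last from Ostrowski's theorem. The inverse function theorem and the local existence theorem for analytic ordinary differential equations hold over $K$; see \cite[Part II]{Se}.

We write $\Lie$ for the Lie derivative. Hamiltonian vector fields are defined by $\iota_{X_H}\omega=dH$.

\subsection{The Grading Defined by Commuting Vector Fields}\label{ss:grading}

\begin{definition}
A \emph{formal circle action} is a formal vector field vanishing at $0$ which acts on every $\hO/\m^k$ as a diagonalizable operator with integer eigenvalues.
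\end{definition}

Let $Y_1,\dots,Y_l$ be commuting formal vector fields vanishing at $0$. Let $K'/K$ be a finite Galois extension containing the eigenvalues of their linear parts. It is complete for the extended absolute value, and we work over $K'$ in this subsection. Let $\Lambda\subset(K')^l$ be the group generated by the joint eigenvalues of the $Y_a$ on $\m/\m^2$. It is free abelian of finite rank.

Each $\hO/\m^k$ splits into joint generalized eigenspaces indexed by $\Lambda$, compatibly with $k$. In the limit we get projections $\pi_\chi\colon\hO\to\hO_\chi$ for $\chi\in\Lambda$, with $\sum_\chi\pi_\chi f=f$ and $\hO_\chi\hO_{\chi'}\subset\hO_{\chi+\chi'}$. Hence every homomorphism $e\colon\Lambda\to K'$ defines a formal vector field
\[\xi_e=\sum_\chi e(\chi)\pi_\chi,\]
which commutes with all $Y_a$. If $e$ takes values in $\Z$, then $\xi_e$ is a formal circle action. If $e(\chi)=\chi_a$, then $\xi_e$ is the \emph{semisimple part} $S_a$ of $Y_a$.

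Decompose a linear form as $\ell=\sum_\chi\ell_\chi$ according to the generalized eigenspaces of the linear parts of the $Y_a$. Put $\sigma(\ell)=\sum_\chi\pi_\chi(\ell_\chi)$. Then $\sigma(\ell)\equiv\ell\bmod\m^2$, and $\sigma$ commutes with the Galois group of $K'/K$. So
\[y_i=\sigma(x_i),\qquad 1\le i\le n,\]
are formal coordinates with coefficients in $K$. We call them the \emph{normalizing coordinates}. In them, $S_a$ is linear and equals the semisimple part of the linear part of $Y_a$. Thus every $Y_a$ is in Poincar\'e--Dulac normal form.

The next lemma is the usual conservation property of the semisimple part; compare \cite{Zu02,Zu18}.

\begin{lemma}\label{lem:conservation}
Let $\tau$ be a formal meromorphic function, vector field or differential form. If $\Lie_{Y_a}\tau=0$ for all $a$, then $\Lie_{\xi_e}\tau=0$ for all $e$.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the module of formal tensors of the same type as $\tau$. Use coordinates $\sigma(\ell)$, where $\ell$ runs through a basis of joint generalized eigenvectors. Each monomial tensor then has a weight $\chi\in\Lambda$, and $\Lie_{\xi_e}$ multiplies it by $e(\chi)$. The field $Y_a-S_a$ preserves weights and has nilpotent linear part, so it acts nilpotently on $\mathcal T/\m^k\mathcal T$. The weight spaces of this quotient are therefore the joint generalized eigenspaces of the $\Lie_{Y_a}$.

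The ideal $J=\{h\in\hO\mid h\tau\in\mathcal T\}$ is non-zero and stable under the $Y_a$. On each $\hO/\m^k$ the projection $\pi_\chi$ is a polynomial in the $Y_a$. Since ideals are $\m$-adically closed, $J$ is stable under $\pi_\chi$. Hence $J$ contains a non-zero element $h$ of some $\hO_\chi$. The order of
\[(\Lie_{Y_a}-\chi_a)^j(h\tau)=\big((Y_a-\chi_a)^jh\big)\tau\]
tends to infinity with $j$, so $h\tau$ has weight $\chi$. Thus $\Lie_{\xi_e}(h\tau)=e(\chi)h\tau=\xi_e(h)\tau$, which gives $\Lie_{\xi_e}\tau=0$.
\end{proof}

\section{On the Convergence of Parallel Circle Actions}

\subsection{Parallel Vector Fields}

\begin{definition}\label{def:parallel}
A formal vector field $\xi$ is \emph{parallel along a meromorphic distribution} if there are meromorphic vector fields $X_j$ and $\Gamma_{kj}$, and elements $a_j\in\hM$, for $1\le j,k\le q$, such that the $X_j$ are linearly independent over $\cM$ and
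\begin{equation}\label{eq:parallel}
\xi=\sum_ja_jX_j,\qquad \Gamma_{kj}-\Gamma_{jk}=[X_k,X_j],\qquad \sum_j\big(X_k(a_j)X_j+a_j\Gamma_{kj}\big)=0 .
\end{equation}
\end{definition}

If we write $\nabla_{X_k}X_j=\Gamma_{kj}$, the second condition says that $\nabla$ is torsion-free and the third that $\nabla_{X_k}\xi=0$ for all $k$. We do not require the distribution to be integrable, nor the $\Gamma_{kj}$ to be tangent to it.

Fix such data, and choose meromorphic 1-forms $\theta_j$ with $\theta_j(X_k)=\delta_{jk}$. Then $a_j=\theta_j(\xi)$. Choose a common denominator $0\neq\Delta\in\cO$ for the $X_j$, $\Gamma_{kj}$ and $\theta_j$, and put $d=\ord\Delta$. We call the analytic tensors $\Delta X_j$, $\Delta\Gamma_{kj}$ and $\Delta\theta_j$ the \emph{numerators}. Under an analytic change of coordinates we pull back all of these objects. This preserves the relations between them and the number $d$.

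\begin{lemma}\label{lem:identity}
Write $\xi=A+R$, where $A$ is a linear vector field and $\ord R\ge N$. Put $M=2N-4d-1$. There is an analytic vector field $P$ such that
\[\ord\big(\Delta^5[A,R]-P\big)\ge M+5d .\]
The entries of $P$ are polynomials in $x$, in $\Delta$, in the entries of the numerators, and in their first derivatives. These polynomials depend only on $n$, $q$ and $A$, and have degree at most one in the derivatives.
\end{lemma}
\begin{proof}
For a formal vector field $V$ define
\[V^\perp=V-\sum_k\theta_k(V)X_k,\qquad B_j(V)=[V,X_j]-\sum_k\theta_k(V)\Gamma_{kj}.\]
Both expressions are $K$-linear in $V$, and $\xi^\perp=0$. By \eqref{eq:parallel},
\[[\xi,X_j]=\sum_ka_k[X_k,X_j]-\sum_kX_j(a_k)X_k=\sum_ka_k(\Gamma_{kj}-\Gamma_{jk})+\sum_ka_k\Gamma_{jk}=\sum_ka_k\Gamma_{kj},\]
so $B_j(\xi)=0$. Hence $A^\perp=-R^\perp$ and $B_j(A)=-B_j(R)$. The $X_j$, $\Gamma_{kj}$ and $\theta_j$ have order at least $-d$, so
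\begin{equation}\label{eq:small}
\ord A^\perp\ge N-2d,\qquad \ord B_j(A)\ge N-2d-1 .
\end{equation}

Now define the $K$-linear operator
\[T(V)=\sum_j\Big(\theta_j(V)\,B_j(A)+A^\perp\big(\theta_j(V)\big)\,X_j\Big).\]
Using $A=A^\perp+\sum_k\theta_k(A)X_k$ and the last equation of \eqref{eq:parallel}, we compute
\begin{align*}
[A,\xi]&=\sum_ja_j[A,X_j]+\sum_jA^\perp(a_j)X_j+\sum_k\theta_k(A)\sum_jX_k(a_j)X_j\\
&=\sum_ja_j[A,X_j]+\sum_jA^\perp(a_j)X_j-\sum_{j,k}a_j\theta_k(A)\Gamma_{kj}=T(\xi).
\end{align*}
Therefore $[A,R]=T(A)+T(R)$. Since $\ord\theta_j(R)\ge N-d$, the bounds \eqref{eq:small} give $\ord T(R)\ge 2N-4d-1=M$.

Put $P=\Delta^5T(A)$. In $T(A)$, the first summand has denominator $\Delta^3$ and the second has denominator $\Delta^5$. Each involves only one differentiation. So $P$ has the stated form.
\end{proof}

\subsection{The Formal Step and a Division Estimate}
Let $A=\sum_iw_ix_i\partial_i$ with $w_i\in\Z$. The \emph{weight} of a monomial vector field $x^\alpha\partial_i$ is the integer $\langle w,\alpha\rangle-w_i$. It is the eigenvalue of $[A,\cdot\,]$ on this field.

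\begin{lemma}\label{lem:step}
Let $\xi=A+R$ be a formal circle action with $\ord R\ge N\ge2$, and let $N<M\le2N-1$. Then $R_{<M}$ has no monomial of weight zero. Let $W$ be obtained from $R_{<M}$ by dividing each monomial by its weight, and let $\varphi=\id+W$. Then $\ord(\varphi^*\xi-A)\ge M$.
\end{lemma}
\begin{proof}
Let $R^0$ be the weight zero part of $R_{<M}$, and define $W$ from the remaining monomials. Then $[A,W]=R_{<M}-R^0$. Modulo terms of order at least $2N-1$ we have
\[\varphi^*\xi=(1+DW)^{-1}(\xi\circ\varphi)\equiv A+R-[A,W].\]
So $\varphi^*\xi$ acts on $\hO/\m^M$ as $A+R^0$. This operator is diagonalizable, while $R^0$ is nilpotent and commutes with $A$. Hence $R^0$ acts as zero. Applying it to the $x_i$ gives $R^0=0$.
\end{proof}

The following estimate is the elementary case of Grauert--Hironaka division.

\begin{lemma}\label{lem:division}
Suppose that $\Delta$ has order $d$, contains a monomial $x^\beta$ of degree $d$ with coefficient $1$, and satisfies $\|\Delta\|_s\le\frac32s^d$. Then for all $g\in\hO$ and all $M$,
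\[\|g_{<M}\|_s\le2s^{-d}\,\|(\Delta g)_{<M+d}\|_s .\]
\end{lemma}
\begin{proof}
Write $\Delta=x^\beta+\Delta'$, so that $\|\Delta'\|_s\le s^d/2$. Then
\[x^\beta g_{<M}=(\Delta g)_{<M+d}-(\Delta'g_{<M})_{<M+d}.\]
The left side has norm $s^d\|g_{<M}\|_s$, and the last term has at most half of that norm.
\end{proof}

\subsection{The Iteration}

\begin{theorem}\label{thm:circle}
Let $\xi$ be a formal circle action which is parallel along a meromorphic distribution. Then there is an analytic change of coordinates $\Phi$ such that $\Phi^*\xi=\sum_iw_ix_i\partial_i$ with $w_i\in\Z$.
\end{theorem}
\begin{proof}
\emph{Preparation.} Fix $\theta_j$, $\Delta$ and $d$ as above. After a linear change of coordinates, the linear part of $\xi$ is $A=\sum w_ix_i\partial_i$. Put
\[N_0=8d+2,\qquad N_{k+1}=2N_k-4d-1 .\]
Then $N_{k+1}\ge\frac32N_k$, so $N_k\ge2(3/2)^k$. After finitely many applications of Lemma \ref{lem:step}, we have $\ord(\xi-A)\ge N_0$.

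Choose $\nu\in\Z^n$ such that $\langle\nu,\cdot\rangle$ attains its minimum on the exponents of the initial form of $\Delta$ at a single exponent $\beta$. Substitute $t^{\nu_i}x_i$ for $x_i$, with $t\in K^\times$ of small absolute value. This preserves $A$ and $\ord(\xi-A)$. It makes the other coefficients of the initial form as small as we wish compared with that of $x^\beta$. Rescale $\Delta$ so that $x^\beta$ has coefficient $1$. We can then choose $s_0\le1$ and $b$ such that $\|\Delta\|_{s_0}\le\frac54s_0^d$ and all numerators have $\|\cdot\|_{s_0}\le b$.

Put $\delta=1/(10(d+1))$ and $\varepsilon_k=\delta/N_k$. Since $\sum\varepsilon_k\le3\delta/2$, we have
\begin{equation}\label{eq:products}
\tfrac54\prod_k(1+\varepsilon_k)^d\le\tfrac32,\qquad \prod_k(1-\varepsilon_k)^{-1}\le2 .
\end{equation}
We construct polynomial maps $\varphi_k\equiv\id\bmod\m^{N_k}$ and decreasing radii $s_k$. After pulling back by $\Phi_k=\varphi_0\circ\dots\circ\varphi_{k-1}$, the following will hold:
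\begin{enumerate}
\item[(i)] $\ord(\xi-A)\ge N_k$;
\item[(ii)] $\|\Delta\|_{s_k}\le\frac54s_k^d\prod_{j<k}(1+\varepsilon_j)^d$;
\item[(iii)] all numerators have $\|\cdot\|_{s_k}\le b\prod_{j<k}(1-\varepsilon_j)^{-1}$.
\end{enumerate}
These conditions hold for $k=0$. The maps $\varphi_k$ are tangent to the identity, so the initial form of $\Delta$ never changes.

\emph{Estimate of the correction.} Assume (i)--(iii) for $k$. Write $N=N_k$, $M=N_{k+1}$, $s=s_k$, $\varepsilon=\varepsilon_k$ and $\xi=A+R$. The constants $C$, $c$ and $c'$ below do not depend on $k$.

Let $P$ be given by Lemma \ref{lem:identity}. By \eqref{eq:products}, $\|\Delta\|_s\le\frac32 s^d\le\frac32$, and the numerators have norm at most $2b$. As $M+5d\le3N$, facts (N1) and (N3) give $\|P_{<M+5d}\|_s\le CN/s$. Five applications of Lemma \ref{lem:division} yield
\[\big\|[A,R]_{<M}\big\|_s\le32s^{-5d}\big\|(\Delta^5[A,R])_{<M+5d}\big\|_s=32s^{-5d}\|P_{<M+5d}\|_s\le32CNs^{-5d-1}.\]
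Let $W$ and $\varphi_k=\id+W$ be given by Lemma \ref{lem:step}. Then (i) holds for $k+1$. The field $W$ is obtained from $[A,R]_{<M}$ by dividing each monomial by the square of its weight. These weights are non-zero integers of size $O(N)$. Since $N\ge2$ and $s\le1$, fact (N4) gives a constant $c\geq 0$ with
\begin{equation}\label{eq:W}
\|W\|_s\le(N/s)^c .
\end{equation}

\emph{Choice of the next radius.} Fix $c'$ with $2^{c'-c-2}\ge2/\delta$. Put
\[s_{k+1}=s'=\rho s,\qquad\text{where }\rho^{N-1}=(s/N)^{c'}.\]
Since $\rho^{N-1}\le1/4$ and $(1+\varepsilon)^{N-1}\le e^\delta<4$, we have $(1+\varepsilon)s'\le s$. As $\ord W\ge N$, fact (N2) and \eqref{eq:W} give
\[\frac{2N}{s'}\|W\|_{s'}\le\frac{2N}{s}\rho^{N-1}\|W\|_s\le2(N/s)^{c+1-c'}\le\frac\delta N=\varepsilon .\]
In particular $\|W\|_{s'}\le\varepsilon s'$. Since $\deg W<2N$, fact (N3) also gives $\|DW\|_{s'}\le\varepsilon$. By (N1), every series $f$ satisfies
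\begin{equation}\label{eq:compose}
\|f\circ\varphi_k\|_{s'}\le\|f\|_{(1+\varepsilon)s'}\le\|f\|_s .
\end{equation}
For $f=\Delta$, the first inequality and (N2) give (ii) for $k+1$. To pull back a vector field or a 1-form, we compose its entries with $\varphi_k$ and multiply by $(1+DW)^{-1}$ or by the transpose of $1+DW$. Each multiplication increases norms by a factor of at most $(1-\varepsilon)^{-1}$. This gives (iii) for $k+1$ and completes the induction.

\emph{Convergence.} Put $\ell_k=\log(1/s_k)\ge0$. By construction $\ell_{k+1}=\ell_k+c'(\ell_k+\log N_k)/(N_k-1)$, so
\[1+\ell_{k+1}\le(1+\ell_k)\Big(1+c'\,\frac{1+\log N_k}{N_k-1}\Big).\]
Since $N_k$ grows geometrically, the $\ell_k$ are bounded. Hence $s_\infty=\inf s_k>0$. By \eqref{eq:compose}, every component of $\Phi_k$ has $\|\cdot\|_{s_k}\le s_0$. The maps $\Phi_k$ converge $\m$-adically to a map $\Phi$ tangent to the identity, whose components therefore have $\|\cdot\|_{s_\infty}\le s_0$. Thus $\Phi$ is analytic, and $\Phi^*\xi=A$ by (i).
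\end{proof}

\section{Convergent Normalizations}

\subsection{Vector Fields}

\begin{theorem}\label{thm:PD}
Let $Y_1,\dots,Y_l$ be commuting analytic vector fields vanishing at $0\in K^n$. Assume one of the following.
\begin{enumerate}
\item[(a)] There are commuting meromorphic vector fields $X_1,\dots,X_q$, linearly independent over $\cM$, with common first integrals $F_1,\dots,F_{n-q}\in\hM$ whose differentials are linearly independent over $\hM$. Moreover $[Y_a,X_j]=0$ and $Y_a(F_i)=0$ for all $a,i,j$.
\item[(b)] The $Y_a$ preserve an analytic symplectic form $\omega$. They have common first integrals $F_i\in\cM$ such that the subspace $D=\bigcap_i\ker dF_i$ of $\cM^n$ is isotropic for $\omega$.
\end{enumerate}
Then the normalizing coordinates of \S\ref{ss:grading} are analytic.
\end{theorem}
\begin{proof}
We work over $K'$. Let $e\in\Hom(\Lambda,\Z)$ and $\xi=\xi_e$. We first show that $\xi$ is parallel along a meromorphic distribution. In both cases, Lemma \ref{lem:conservation} gives $\xi(F_i)=0$ for all $i$.

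In case (a), the common kernel of the $dF_i$ in $\hM^n$ has dimension $q$, so the $X_j$ are a basis of it. Hence $\xi=\sum a_jX_j$. Lemma \ref{lem:conservation} also gives $0=[X_k,\xi]=\sum_jX_k(a_j)X_j$. So \eqref{eq:parallel} holds with $\Gamma_{kj}=0$.

In case (b), let $X_1,\dots,X_q$ be a basis of $D$. Again $\xi=\sum a_jX_j$ with $a_j\in\hM$. Put $\eta_j=\iota_{X_j}\omega$, and define meromorphic vector fields $\Gamma_{kj}$ by
\[\iota_{\Gamma_{kj}}\omega=\iota_{X_k}d\eta_j .\]
Isotropy means that $\eta_j(X_k)=0$. Since $\omega$ is closed, Cartan's formula gives
\[\iota_{[X_k,X_j]}\omega=\Lie_{X_k}\eta_j-\iota_{X_j}\Lie_{X_k}\omega=\iota_{X_k}d\eta_j-\iota_{X_j}d\eta_k .\]
This is the second equation of \eqref{eq:parallel}. By Lemma \ref{lem:conservation}, $0=\Lie_\xi\omega=\sum_j(da_j\wedge\eta_j+a_j\,d\eta_j)$. Contracting with $X_k$ gives
\[0=\sum_j\big(X_k(a_j)\eta_j+a_j\,\iota_{\Gamma_{kj}}\omega\big),\]
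which is the third equation.

By Theorem \ref{thm:circle}, in both cases $\xi_e$ is linear and diagonal in some analytic coordinates. In those coordinates, the projection onto an eigenspace of $\xi_e$ only deletes monomials. It therefore preserves convergence.

Let $e_1,\dots,e_h$ be a basis of $\Hom(\Lambda,\Z)$. Then $\pi_\chi$ is the composition of the projections onto the $e_i(\chi)$-eigenspaces of the $\xi_{e_i}$. So $\pi_\chi$ preserves convergence, and the series $y_i=\sigma(x_i)$ are analytic.
\end{proof}

Case (a) with $l=1$ is part (1) of Theorem \ref{thm:A}.

\subsection{Hamiltonians}
To make the coordinates symplectic we need an equivariant Darboux lemma. The proof is Moser's path method \cite{Mo}; see \cite{CP2} for its use over $\Q_p$.

\begin{lemma}\label{lem:Darboux}
Let $\omega$ be an analytic symplectic form preserved by linear vector fields $S_a$, and let $\omega_0$ be its constant part. There is an analytic map $\psi\equiv\id\bmod\m^2$ with $\psi^*\omega=\omega_0$ and $\psi^*S_a=S_a$. It fixes every linear function whose Hamiltonian vector field for $\omega$ is constant.
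\end{lemma}
\begin{proof}
Write $\omega=\sum_{k\ge0}\omega_k$, where $\omega_k$ has coefficients homogeneous of degree $k$. Each $\omega_k$ is closed and is preserved by the $S_a$. With $E=\sum x_i\partial_i$, put
\[\alpha=\sum_{k\ge1}\frac{\iota_E\omega_k}{k+2}.\]
This form converges by (N4). It has order at least $2$, it is preserved by the $S_a$, and $d\alpha=\omega-\omega_0$.

Put $\Omega_t=\omega_0+t(\omega-\omega_0)$ and define $V_t$ by $\iota_{V_t}\Omega_t=-\alpha$. Then $V_t$ is analytic near $(t,x)=(0,0)$ and commutes with the $S_a$. Its coefficient of $t^j$ has order at least $j+2$ in $x$. Let $\psi_t$ be the analytic solution of $\partial_t\psi_t=V_t\circ\psi_t$ with $\psi_0=\id$. By induction on $j$, the coefficient of $t^j$ in $\psi_t$ has order at least $j+1$.

So only monomials $t^jx^\gamma$ with $j<|\gamma|$ occur in $\psi_t$, and we may set $t=1$. If the series converges absolutely at radius $s\le1$ in $(t,x)$, then $\psi=\psi_1$ converges absolutely at radius $s^2$. We have $\partial_t(\psi_t^*\Omega_t)=\psi_t^*(-d\alpha+\omega-\omega_0)=0$ and $\partial_t(\psi_t^*S_a)=0$. Hence $\psi^*\omega=\omega_0$ and $\psi^*S_a=S_a$.

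Finally, let $\iota_Z\omega=dv$ with $Z$ constant and $v$ linear. Then $\iota_Z\omega_k=0$ for $k\ge1$, so $\alpha(Z)=0$. Thus $dv(V_t)=\Omega_t(Z,V_t)=\alpha(Z)=0$, and $v\circ\psi=v$.
\end{proof}

\begin{theorem}\label{thm:Birkhoff}
Let $\omega$ be an analytic symplectic form and $H\in\cO$ a function with $dH(0)=0$. Suppose that $X_H$ has first integrals $F_i\in\cM$ such that $\bigcap_i\ker dF_i\subset\cM^n$ is isotropic. Then there are analytic Darboux coordinates over $K$ in which $H$ is in Birkhoff normal form.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:PD}(b), there are analytic coordinates in which the semisimple part $S$ of $X_H$ is linear. By Lemma \ref{lem:conservation}, $S$ preserves $\omega$ and $H$. Let $\psi$ be given by Lemma \ref{lem:Darboux}. Then $\psi^*\omega$ is constant and $S(H\circ\psi)=0$. Since $\psi$ is tangent to the identity, $S$ is still the semisimple part of the linear part of the Hamiltonian vector field. A linear change of coordinates puts $\psi^*\omega$ in standard form.
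\end{proof}

\begin{remark}\label{rem:Liouville}
Suppose that $n=2m$ and that $F_1,\dots,F_m$ are in involution, with $dF_1\wedge\dots\wedge dF_m\ne0$. Then $\bigcap_i\ker dF_i$ is spanned by the $X_{F_i}$ and is Lagrangian. So the theorem applies to Liouville integrable Hamiltonians.
\end{remark}

\subsection{Non-Degenerate Critical Points}
Let $\omega$ be an analytic symplectic form at $0\in K^{2m}$. An \emph{integrable system} is a tuple $F=(F_1,\dots,F_m)$ of analytic functions in involution with $dF_1\wedge\dots\wedge dF_m\neq0$. Let $r$ be the rank of $dF(0)$. After an affine change of the target, we may assume that $F(0)=0$, that $dF_1(0),\dots,dF_r(0)$ are independent, and that $dF_j(0)=0$ for $j>r$.

The vectors $X_{F_1}(0),\dots,X_{F_r}(0)$ span an isotropic subspace $I$ of $V=K^{2m}$. For $j>r$, the linear part of $X_{F_j}$ annihilates $I$, because $X_{F_j}$ commutes with the $X_{F_i}$. Hence the quadratic part of $F_{r+a}$ induces a quadratic form $g_a$ on the symplectic space $I^\perp/I$.

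\begin{definition}
The origin is a \emph{non-degenerate critical point of rank $r$} if $r<m$ and the Hamiltonian vector fields of $g_1,\dots,g_{m-r}$ form a basis of a Cartan subalgebra of $\mathfrak{sp}(I^\perp/I)$. We call $g_1,\dots,g_{m-r}$ the \emph{quadratic model}.
\end{definition}

Equivalently, over a finite extension of $K$ there are linear symplectic coordinates $\zeta_a,\zeta'_a$ on $I^\perp/I$ in which the $g_a$ are a basis of the span of the products $\zeta_a\zeta'_a$.

\begin{theorem}\label{thm:Vey}
Suppose the origin is a non-degenerate critical point of rank $r$, with $F$ arranged as above. There are analytic coordinates $(u,v,z)\in K^r\times K^r\times I^\perp/I$ and an analytic map $G\equiv\id\bmod\m^2$ of $(K^m,0)$ such that
\[\omega=\sum_{i=1}^rdu_i\wedge dv_i+\omega_{I^\perp/I},\qquad F=G\big(v_1,\dots,v_r,g_1(z),\dots,g_{m-r}(z)\big).\]
\end{theorem}
\begin{proof}
The fields $Y_a=X_{F_{r+a}}$ commute and vanish at $0$. By Remark \ref{rem:Liouville} and Theorem \ref{thm:PD}(b), we may assume that their semisimple parts $S_a$ are linear. By Lemma \ref{lem:conservation}, the $S_a$ preserve $\omega$ and all the $F_i$.

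Write $V=V_0\oplus V_1$, where $V_0$ is the common kernel of the $S_a$ and $V_1$ is the sum of their images. The two summands are orthogonal for $\omega(0)$. The linear part of $Y_a$ is zero on $I$, and by duality on $V/I^\perp$. On $I^\perp/I$ it is the semisimple operator $X_{g_a}$, and these operators have no common kernel. Therefore $I\subset V_0$ and $I^\perp=I\oplus V_1$. We identify $V_1$ with $I^\perp/I$, so that $S_a$ acts on it as $X_{g_a}$.

Choose a complement $V_0'$ of $I$ in $V_0$, and put $\Sigma=V_0'\oplus V_1$. The functions $v_i=F_i|_\Sigma$ for $i\le r$, together with the linear projection $z\colon\Sigma\to V_1$, are coordinates on $\Sigma$. The commuting fields $X_{F_1},\dots,X_{F_r}$ are transverse to $\Sigma$. Flowing along them from $\Sigma$ for times $u_1,\dots,u_r$ gives analytic coordinates $(u,v,z)$ on $V$ with
\[F_i=v_i,\qquad X_{F_i}=\partial_{u_i}\qquad(i\le r).\]
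The $S_a$ are tangent to $\Sigma$, preserve the $v_i$, and commute with these flows. In the new coordinates they therefore act only on $z$, by $X_{g_a}$.

Apply Lemma \ref{lem:Darboux}. It makes $\omega$ constant and preserves the $S_a$ and the $v_i$. We still have $\iota_{\partial_{u_i}}\omega=dv_i$, so
\[\omega=\sum_idu_i\wedge dv_i+\sum_{i<j}c_{ij}\,dv_i\wedge dv_j+\omega_{I^\perp/I}\]
with $c_{ij}\in K$. Replacing $u_j$ by $u_j+\sum_{i<j}c_{ij}v_i$ removes the middle term.

Each $F_{r+a}$ is annihilated by all $\partial_{u_i}$ and by all $S_b$. Over a finite Galois extension, it is thus a convergent series in the $v_i$ and the products $\zeta_b\zeta_b'$. Equivalently, $F_{r+a}=G_{r+a}(v,g)$ for a convergent series $G_{r+a}$. This series is unique, so it is Galois invariant and has coefficients in $K$. Its linear part is $g_a$, because $dF_{r+a}(0)=0$ and the quadratic part of $F_{r+a}$ restricts to $g_a$ on $V_1$. Setting $G_i=v_i$ for $i\le r$ completes the proof.
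\end{proof}

Call two germs of integrable systems \emph{equivalent} if they differ by an analytic symplectomorphism of the source and an analytic isomorphism of the target.

\begin{corollary}
Non-degenerate critical points of rank $r$ in dimension $2m$ are classified up to equivalence by the $\mathrm{Sp}_{2(m-r)}(K)$-conjugacy classes of Cartan subalgebras of $\mathfrak{sp}_{2(m-r)}(K)$.
\end{corollary}
\begin{proof}
The differential of an equivalence conjugates the Cartan subalgebras. Conversely, by Theorem \ref{thm:Vey}, each germ is equivalent to the model $(v,g)$ built from any basis of its Cartan subalgebra. Every Cartan subalgebra arises from such a model.
\end{proof}

For $K=\Q_p$, the linear classification studied in \cite{CP1} is therefore also the analytic classification.

\section{Examples and Further Questions}

The first example shows that the vector fields $X_j$ in Theorem \ref{thm:A}(1), unlike the first integrals, cannot be taken to be formal.

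\begin{example}\label{ex:Liouville}
Let $K=\Q_p$ and $\lambda=\sum_{j\ge1}p^{n_j}$, where $n_1=1$ and $n_{j+1}=jp^{n_j+1}$. The vector field
\[X=x\partial_x+\Big(\lambda y+\sum_{k\ge2}x^k\Big)\partial_y\]
is formally linearizable, so it commutes with two independent commuting formal vector fields. It has no analytic normalization.
\end{example}
\begin{proof}
The series $h=y-\sum_{k\ge2}x^k/(k-\lambda)$ satisfies $X(h)=\lambda h$, so $X$ is linear and diagonal in the coordinates $(x,h)$. The $p$-adic expansion of $\lambda$ is not eventually periodic, so $\lambda\notin\Q$. Hence $h$ spans the $\lambda$-eigenspace of $X$, and an analytic normalization would make $h$ convergent. The $j$-th partial sum $k_j$ of $\lambda$ satisfies $k_j\le p^{n_j+1}$ and $|k_j-\lambda|=p^{-n_{j+1}}\le p^{-jk_j}$. So $h$ diverges.
\end{proof}

In the non-resonant Hamiltonian case, integrability is also necessary.

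\begin{example}
Suppose that the linear part of $X_H$ has eigenvalues $\pm\lambda_1,\dots,\pm\lambda_m$, with the $\lambda_i$ linearly independent over $\Q$. Then $H$ has an analytic Birkhoff normalization if and only if it is analytically Liouville integrable. This includes the eigenvalues $\pm1,\pm\lambda$, with $\lambda$ as in Example \ref{ex:Liouville}.
\end{example}
\begin{proof}
One implication is Theorem \ref{thm:Birkhoff}. For the other, the centralizer of the linear part in $\mathfrak{sp}_{2m}(K)$ is a Cartan subalgebra. Let $g_1,\dots,g_m$ be quadratic forms giving a basis of it. By non-resonance, a Hamiltonian in normal form is a series in the $g_a$. So the $g_a$ are independent first integrals in involution.
\end{proof}

\begin{remark}
Tangency to a meromorphic distribution is not enough in Theorem \ref{thm:B}. For any divergent $h\in x^2K[[x]]$, the field $(y-h(x))\partial_y$ is a divergent formal circle action tangent to $\partial_y$.
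\end{remark}

Our iteration shrinks the radius at every step, and we have not tried to optimize this loss. For systems defined over a number field, it is natural to compare the different places.

\begin{question}
Let $X$ be a polynomial vector field over a number field which satisfies the hypotheses of Theorem \ref{thm:A}(1) with rational $X_j$ and $F_i$. Do its normalizing coordinates converge on the open unit polydisc at all but finitely many finite places?
\end{question}

Characteristic 0 is used in dividing by weights and in Lemma \ref{lem:Darboux}. In positive characteristic, a vector field no longer determines a grading by a free abelian group, and actions of $\mathbb{G}_m$ should replace circle actions.

\begin{question}
Over a complete valued field of positive characteristic, does every formal action of $\mathbb{G}_m$ preserving $\omega$ and an analytic integrable system $F$ converge?
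\end{question}

\end{document}
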